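# Bootstrap confidence bands for Lévy densities at all sampling frequencies, and their optimal width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct bootstrap confidence bands for a Lévy density on a compact set away from the origin. The only substantive assumption is smoothness near that set: the process may have no moments, and its Lévy measure may be singular elsewhere. We bound the coverage error explicitly and uniformly. We then determine, up to constants, the smallest possible width of a uniformly valid band for every sampling step, and attain it with a data-driven bandwidth. The optimal width has three regimes, one of which appears to be new.

## 1. Introduction

Let $X$ be a Lévy process with triplet $\theta=(\sigma^2,\gamma,\nu)$ and exponent
$$\psi(u)=i\gamma u-\tfrac12\sigma^2u^2+\int\big(e^{iux}-1-iux1_{|x|\le1}\big)\nu(dx).$$
We observe $Y_j=X_{j\Delta}-X_{(j-1)\Delta}$ for $j=1,\dots,n$, where $0<\Delta\le1$. These increments have law $P$ and characteristic function $\varphi=e^{\Delta\psi}$. Put
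$$T=n\Delta,\qquad \ell=\log T .$$
We want a confidence band for the density $\rho$ of $\nu$ on a compact set $I\not\ni0$.

**Previous results.** Figueroa-López [Fi] and Konakov and Panov [KP] obtained high-frequency bands for projection estimators by extreme-value approximations. The strongest bootstrap result I know is that of Kato and Kurisu [KK, Theorem 4.2]. They prove asymptotically exact coverage of multiplier and empirical bootstrap bands with bandwidth $h$. Their assumptions include the following.

1. The Lévy measure has a finite fourth moment.
2. After centring, $y^4P(dy)$ has a density with upper and lower bounds of order $\Delta$, the lower bound holding near $I$.
3. The function $x^2\rho$ is $r$-Hölder on all of $\mathbb R$. (They remark that a local condition might suffice.)
4. The bandwidth satisfies $h\gtrsim\sqrt\Delta$ and $h^r\sqrt{Th\log n}\to0$, and $Th$ grows like a power of $n$. This forces $n\Delta^{r+3/2}\to0$.

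Their theorem concerns one fixed process and gives no rate for the coverage error. Related bands for other Lévy-driven models are in [Ku, BIO].

More is known about estimation. Kappus [Ka] gives pointwise rates for processes of finite variation. Trabs [Tr] gives sup-norm upper bounds under local smoothness and more than four moments, and Steffen [St] extends these to higher dimensions and high frequency. Coca [Co] obtains optimal adaptive rates at both high and low frequency for compound Poisson processes with globally smooth Lévy density.

**What is new.**

- Theorem 1 removes assumptions 1 and 2 (it needs only $\rho$ bounded below near $I$), makes assumption 3 local, and removes $h\gtrsim\sqrt\Delta$. Its bound on the coverage error is explicit and uniform.
- Theorems 2 and 3 identify the optimal width of a uniformly valid band for all $\Delta\le1$, including fixed $\Delta$. One band attains it without knowing the jump activity or whether there is a Brownian part.
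- Theorem 4 adapts to unknown smoothness as well, under self-similarity.

## 2. Construction and results

Fix $d\in(0,1]$ with $\operatorname{dist}(0,I)\ge2d$, and let $J=\{x:\operatorname{dist}(x,I)<d\}$. Write $\|\cdot\|$ for the supremum norm on $I$. For $r,L,M>0$ and $\beta\in[0,2]$, let $\Theta(r,\beta)$ consist of the triplets satisfying two conditions.

**(A1)** $|\gamma|\le M$, $\nu(|x|>M)\le1$, and $\sigma^2u^2+\int\min(1,u^2x^2)\,\nu(dx)\le Mu^\beta$ for all $u\ge1$.

**(A2)** On $J$, $\nu$ has a density $\rho$. With $p=\lceil r\rceil-1$, we have $|\rho^{(k)}|\le L$ for $0\le k\le p$, and $|\rho^{(p)}(x)-\rho^{(p)}(y)|\le L|x-y|^{r-p}$ on $J$.

*Every Lévy process satisfies (A1) with $\beta=2$ and some $M$.* Stable processes satisfy it with their index, and compound Poisson processes with $\beta=0$. Condition (A1) gives $|\psi(u)|\le C(1+u^2)$ and
$$\Lambda(h):=\sup_{|u|\le1/h}|\varphi(u)|^{-1}\le\exp(2M\Delta h^{-\beta}),\qquad h\le1.\tag{1}$$

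Fix a level $\tau\in(0,1)$. Positive constants $C,c,T_0$ depend only on $I,d,\tau$, the kernel, and the fixed parameters in the statement concerned. They never depend on $\theta,n,\Delta$ or the bandwidth. All statements are for $T\ge T_0$.

### The estimator

Let $w$ be smooth, even, $[0,1]$-valued, supported in $[-1,1]$, and equal to $1$ near $0$. Set
$$W(z)=\frac1{2\pi}\int e^{-iuz}w(u)\,du,\qquad W_h=h^{-1}W(\cdot/h),\qquad B=L\int|z|^r|W(z)|\,dz.$$
Then $W$ is a Schwartz function with integral $1$, and all its higher moments vanish.

Let $\hat\varphi$ be the empirical characteristic function and $N=\lceil T^3\rceil$. For $u\ge0$ put $u_k=ku/N$ and, using the principal logarithm,
$$\hat\psi(u)=\frac1\Delta\sum_{k=1}^N\operatorname{Log}\frac{\hat\varphi(u_k)}{\hat\varphi(u_{k-1})}\quad\text{if }\min_k|\hat\varphi(u_k)|\ge1/T.$$
Otherwise put $\hat\psi(u)=0$. Set $\hat\psi(-u)=\overline{\hat\psi(u)}$. Define
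$$\hat\rho_h(x)=\frac1{2\pi}\int e^{-iux}w(hu)\hat\psi(u)\,du,\qquad \hat k_h(z)=\frac1{2\pi}\int e^{-iuz}w(hu)e^{-\Delta\hat\psi(u)}\,du.$$
Define $\rho_h$ like $\hat\rho_h$, with $\psi$ in place of $\hat\psi$.

This estimator differs from that of [KK], which inverts $\hat\psi''$. Inverting the logarithm itself goes back to [BR, EGS] for finite jump activity. It works for every Lévy process, and needs neither moments nor an estimate of $\sigma^2$.

Let $(\omega_j)$ be independent of the data and of either of two types:

- $\omega_j=\xi_j-\bar\xi$, with $\xi_j$ i.i.d. $N(0,1)$ (multiplier bootstrap);
- $(\omega_j+1)_j$ multinomial with parameters $n$ and $(1/n,\dots,1/n)$ (empirical bootstrap).

All results hold for both. Write $\mathbb E^*$ for expectation given the data, and put
$$Z_h^*(x)=\frac1T\sum_j\omega_j\hat k_h(x-Y_j),\qquad \hat v_h(x)^2=\mathbb E^*Z_h^*(x)^2.$$
Let $\hat c_h$ be the conditional $(1-\tau)$-quantile of $\|Z_h^*/\hat v_h\|$. Let $\hat q_h(\alpha)$ be the conditional $(1-\alpha)$-quantile of $\|Z_h^*\|$. If $\hat v_h$ vanishes somewhere on $I$, the band in Theorem 1 is taken to be $\mathbb R$.

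### Exact coverage

**Theorem 1.** Fix $\underline\rho>0$. For every $\theta\in\Theta(r,2)$ with $\rho\ge\underline\rho$ on $J$, and every $h\in(0,1]$,
$$\Big|\mathbb P\big(|\hat\rho_h-\rho|\le\hat c_h\hat v_h\text{ on }I\big)-(1-\tau)\Big|\le C\Big(\frac{\Lambda(h)^4\ell^{10}}{Th}\Big)^{1/8}+Ch^r\sqrt{Th\ell}.$$
If the right side tends to zero, the maximal width is $O_{\mathbb P}\big(\Lambda(h)^2\sqrt{\ell(1+\Delta/h)/(Th)}\big)$.

The assumptions of [KK] imply these hypotheses for small $d$. In particular, their lower bound in assumption 2 gives $\rho\ge\underline\rho$, because $y^4P(dy)/\Delta\to y^4\nu(dy)$ weakly. Under their assumptions the error tends to zero, and we recover their width $\sqrt{\log n/(Th)}$.

Theorem 1 also covers stable processes, and compound Poisson processes at fixed $\Delta$. It gives narrower bands in several examples of [KK]. For the inverse Gaussian process, their smoothness index is $r=1/2$, which limits the width to about $T^{-1/4}$. Here $r$ is arbitrary, and the width is $T^{-1/2+\epsilon}$ for any $\epsilon>0$, provided $\Delta\le T^{-a}$ for some $a>0$.

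### Optimal width

Define
$$b_r=\max\Big\{\Big(\frac{\ell}{T}\Big)^{\frac1{2r+1}},\ n^{-\frac1{2r+2}}\Big\},\qquad H_\beta(b)=\max\Big\{b,\ \Big(\frac{\Delta}{\log(e+\Delta b^{-\beta})}\Big)^{1/\beta}\Big\},$$
with $H_0(b)=b$. The optimal width will be
$$\boxed{R_{r,\beta}=H_\beta(b_r)^r.}$$
Given a base bandwidth $b$, select
$$\hat h(b)=b\,\hat m^{-8},\qquad \hat m=\min_{k\in\mathbb Z,\ 0\le k\le1/b}\max\{(kb)^{1/8},|\hat\varphi(k)|\}.$$

**Theorem 2.** Let $\hat h=\hat h(b_r)$ and $\hat R=\hat q_{\hat h}(\tau)+2B\hat h^r$. For every $\beta\in[0,2]$ and $\theta\in\Theta(r,\beta)$,
$$\mathbb P(\|\hat\rho_{\hat h}-\rho\|\le\hat R)\ge1-\tau-CT^{-c},\qquad \mathbb P(\hat R\le CR_{r,\beta})\ge1-CT^{-c}.$$

This band uses neither $\beta$ nor $M$, and $\rho$ may vanish on $I$.

**Theorem 3.** Suppose that $I$ contains a nondegenerate interval. For every $\pi_0<1/2$ there is $c>0$ such that, over all estimators $\tilde\rho$,
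$$\inf_{\tilde\rho}\sup_{\theta\in\Theta(r,\beta)}\mathbb P(\|\tilde\rho-\rho\|\ge cR_{r,\beta})\ge\pi_0.$$
Consequently, any band with coverage at least $1-\tau$ on $\Theta(r,\beta)$ has, for some $\theta$, maximal width at least $cR_{r,\beta}$ with probability at least $\pi_0-\tau$.

Thus $R_{r,\beta}$ is also the minimax sup-norm rate of estimation, including logarithms. For $\Delta=T^{-a}$ with $a>0$, it equals, up to logarithms,
$$T^{-r\min\left\{\frac1{2r+1},\ \frac{1+a}{2r+2},\ \frac a\beta\right\}}.$$
The first term is the usual rate under continuous observation. The third comes from blurring by small jumps or Brownian motion. The middle term, $n^{-r/(2r+2)}$, arises because two jumps from outside $J$ can sum to a sharp spike inside $I$. It dominates exactly when $\beta/(2r+2-\beta)<a<1/(2r+1)$, which requires $\beta<1$. I have not found it in the literature. For fixed $\Delta$ and $\beta>0$ the rate is $(\log n)^{-r/\beta}$, which agrees with the upper bound in [Tr].

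### Unknown smoothness

Even for ordinary densities, confidence statements cannot adapt to smoothness without a restriction [Lo]. Following [GN, CCK14], we impose self-similarity. For fixed $K>1$ and $t_0>0$, assume
$$\|\rho_t-\rho\|\le\|\rho_{Kt}-\rho_t\|\qquad(0<t\le t_0).\tag{S}$$
This holds if $c_1t^r\le\|\rho_t-\rho\|\le c_2t^r$ for $t\le Kt_0$ and $K^r\ge2c_2/c_1$.

Fix $r_0>0$. Put $\alpha=\tau/(4\ell)$ and
$$s_b=(Tb)^{-1/2}+(b\sqrt n)^{-1}.$$
For each $b=2^{-j}\in[b_{r_0},1/\ell]$, set $t=\hat h(b)$ and
$$\hat R(b)=\|\hat\rho_{Kt}-\hat\rho_t\|+2\hat q_t(\alpha)+\hat q_{Kt}(\alpha)+3s_b/\ell.$$
Let $\hat b$ minimise $\hat R(b)$. The band $\hat\rho_{\hat h(\hat b)}\pm\hat R(\hat b)$ uses none of $r,\beta,L,M$.

**Theorem 4.** Let $r\ge r_0$, and let $\theta\in\Theta(r,\beta)$ satisfy (S). This band has coverage at least $1-\tau-CT^{-c}$. With probability at least $1-C/\ell$,
$$\hat R(\hat b)\le C(\log\ell)^{r/(2r+2)}R_{r,\beta}.$$
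The factor involving $\log\ell$ can be dropped if $\beta\ge1$ or $\Delta\le T^{-1/(2r+1)}$.

The bands of Theorems 2 and 4 may be conservative. I do not claim that the $\log\log T$ factor is necessary, or that the exponents in Theorem 1 are sharp.

## 3. Bias, linearisation and variance

**Lemma 1.** For $\theta\in\Theta(r,2)$ and $h\le1$, we have $\|\rho_h-\rho\|\le Bh^r+Ch^{r+1}$.

*Proof.* Fix $x\in I$ and put $g(y)=W_h(x-y)$. Fubini's theorem gives
$$\rho_h(x)=\gamma g'(0)+\tfrac12\sigma^2g''(0)+\int\big(g(y)-g(0)-yg'(0)1_{|y|\le1}\big)\nu(dy).$$
On $\{|y-x|\ge d\}$, which contains $[-d,d]$, the functions $g,g',g''$ are $O(h^{r+1})$. Hence
$$\rho_h(x)=\int_{|y-x|<d}g(y)\rho(y)\,dy+O(h^{r+1}).$$
Replacing $\rho$ by its degree-$p$ Taylor polynomial at $x$ costs at most $Bh^r$. Extending the integral to $\mathbb R$ then costs $O(h^{r+1})$ and yields $\rho(x)$. ∎

For the rest of Sections 3 and 4, let $h\le d/4$, let $\Lambda$ be any number at least $\Lambda(h)$, and put
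$$\eta=\Lambda^2/\sqrt{Th},\qquad \varepsilon=(\ell^5\eta)^{1/4},\qquad\delta=\varepsilon/\sqrt\ell.$$
We assume $\varepsilon\le1$. Then $h\ge1/T$, $\Lambda\le T^{1/4}$, and $T^{-1/2}\le\eta\le\ell^{-5}$. Of (A2), the auxiliary results below use only $\rho\le L$.

Define
$$k_h(z)=\frac1{2\pi}\int e^{-iuz}\frac{w(hu)}{\varphi(u)}\,du,\qquad f_x(y)=k_h(x-y)-W_h(x).$$
Since $\mathbb Ek_h(x-Y_1)=W_h(x)$ for all real $x$, the variables $f_x(Y_j)$ are centred. Also $|f_x|\le\Lambda/h$. Put
$$Z(x)=\frac1T\sum_jf_x(Y_j),\qquad Z^\circ(x)=\frac1T\sum_j\omega_jf_x(Y_j),\qquad v(x)^2=\operatorname{Var}Z(x).$$
Let $G$ be a centred Gaussian process with the covariance of $Z$. This covariance is smooth, so we may take $G$ to have $C^1$ paths.

**Lemma 2.** Let $\hat t$ be any function of the data with
$$h\le\hat t\le h\big(1+C\Lambda\sqrt{\ell/n}\big).\tag{2}$$
Then
$$\mathbb E\|\hat\rho_{\hat t}-\rho_{\hat t}-Z\|+\mathbb E\big(\mathbb E^*\|Z^*_{\hat t}-Z^\circ\|^2\big)^{1/2}\le\frac{C\Lambda^2\sqrt\ell}{Th}.$$

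*Proof.* Put $\zeta=\hat\varphi/\varphi-1$ and fix $0\le u\le1/h$. Then $\mathbb E|\zeta(u)|^2\le\Lambda^2/n$. Hoeffding's inequality gives, at every frequency,
$$\mathbb P(|\hat\varphi-\varphi|>s)\le4e^{-ns^2/4}.\tag{3}$$
Since $\Lambda^2\le\sqrt n$, the event $E_u=\{\max_k|\zeta(u_k)|\le1/4\}$ fails with probability at most $4Ne^{-\sqrt n/64}$.

Consider the change in $\operatorname{Im}\psi$ between $u_{k-1}$ and $u_k$, which are at most $T^{-2}$ apart. The drift and the jumps of size at most $\max(1,M)$ contribute a function with derivative $O(1+u)=O(T)$. The remaining jumps change $\operatorname{Im}\psi$ by at most $2$. The total change is therefore at most $2.5$.

On $E_u$ we have $|\hat\varphi(u_k)|\ge3/(4\Lambda)\ge1/T$. Since $2.5+2\arcsin(1/4)<\pi$, the principal logarithms telescope:
$$\Delta(\hat\psi-\psi)(u)=\operatorname{Log}(1+\zeta(u)).$$
Off $E_u$, each of $|\Delta\hat\psi|$, $|\Delta\psi|$, $|\zeta|$ and $|e^{-\Delta\hat\psi}|$ is at most $Cn^3$. Hence, for $|u|\le1/h$,
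$$\mathbb E|\Delta(\hat\psi-\psi)-\zeta|\le C\Lambda^2/n,\qquad \mathbb E|e^{-\Delta\hat\psi}-1/\varphi|\le C\Lambda^2/\sqrt n.\tag{4}$$

By (2), $|w(\hat tu)-w(hu)|\le C\Lambda\sqrt{\ell/n}$, and both functions vanish for $|u|>1/h$. The first claim follows from (4) and
$$(\hat\rho_{\hat t}-\rho_{\hat t}-Z)(x)=\frac1{2\pi\Delta}\int e^{-iux}\Big[w(\hat tu)\big(\Delta(\hat\psi-\psi)-\zeta\big)+\big(w(\hat tu)-w(hu)\big)\zeta\Big]du.$$

For both bootstraps, $\sum\omega_j=0$ and $\mathbb E^*|\sum\omega_jz_j|^2=\sum|z_j-\bar z|^2$, where $\bar z$ is the average. Apply this with $z_j=e^{iuY_j}$. Minkowski's inequality gives
$$\big(\mathbb E^*\|Z^*_{\hat t}-Z^\circ\|^2\big)^{1/2}\le\frac{\sqrt n}{T}\int\Big|w(\hat tu)e^{-\Delta\hat\psi}-\frac{w(hu)}{\varphi}\Big|\,du.$$
The second claim now follows from (4). ∎

The next lemma measures the effect of adding jumps. It gives both the variance lower bound and Theorem 3. For a signed measure $\mu\ll P$, write $\|\mu\|_P=\|d\mu/dP\|_{L^2(P)}$.

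**Lemma 3.** Suppose $\Delta\nu\ge\lambda(Q_1+\dots+Q_s)$, where the $Q_i$ are probability measures and $0<\lambda\le1$. Then, with $Q=Q_1*\dots*Q_s$,
$$\|P*Q^{*k}\|_P^2\le(e\,2^kk!\,\lambda^{-k})^s\qquad(k\ge1).$$

*Proof.* The law $P$ is obtained by drawing independent Poisson$(\lambda)$ counts $N_1,\dots,N_s$ and adding $N_i$ jumps of law $Q_i$, for each $i$, to an independent remainder. The same Markov kernel applied to the counts $N_i+k$ gives $P*Q^{*k}$. By Jensen's inequality, it suffices to bound the second moment of the likelihood ratio of the counts. For one count this equals
$$\lambda^{-k}k!\,\mathbb E\binom{N_1+k}{k}\le\lambda^{-k}k!\,\mathbb E2^{N_1+k}=\lambda^{-k}k!\,2^ke^\lambda.$$
Multiplying over the $s$ counts proves the lemma. ∎

**Lemma 4.** If $\rho\ge\underline\rho$ on $J$ and $h$ is below a sufficiently small constant, then $v^2\ge c/(Th)$ on $I$.

*Proof.* We use the Hammersley–Chapman–Robbins argument. Choose $\kappa\in(0,1]$ with $W\ge W(0)/2>0$ on $[-\kappa,\kappa]$. For $x\in I$, let $Q$ be uniform on $[x-\kappa h,x+\kappa h]$. Then $\Delta\nu\ge c\Delta h\,Q$, and
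$$\int f_x\,d(P*Q)=\int W_h(x-z)\,Q(dz)-W_h(x)\ge c/h.$$
Cauchy–Schwarz and Lemma 3 bound the left side by $C(\mathbb Ef_x(Y_1)^2)^{1/2}(\Delta h)^{-1/2}$. Thus $\mathbb Ef_x(Y_1)^2\ge c\Delta/h$. Multiply by $n/T^2$. ∎

**Lemma 5.** Let $I'=\{x:\operatorname{dist}(x,I)\le d/4\}$. There is a function $\Phi\ge0$ such that
$$\operatorname{Var}Z+h^2\operatorname{Var}Z'\le\frac{C\Lambda^2}{Th}+\Phi\quad\text{on }I',\qquad \int\Phi\le\frac{C\Lambda^4}{nh}.\tag{5}$$
Moreover,
$$\|v\|\le C\Lambda^2s_h,\qquad \mathbb E\|G\|\le C\Lambda^2\Big(\sqrt{\frac\ell{Th}}+\frac1{h\sqrt n}\Big).\tag{6}$$

*Proof.* Put $\kappa=d/16$. Split $\psi=\psi_s+\psi_b$, where $\psi_b(u)=\int_{|x|>\kappa}(e^{iux}-1)\nu(dx)$. Split $Y_1=Y^s+Y^b$ accordingly.

*Step 1: the law $P$ near $I$.* For real $t$,
$$\log\mathbb Ee^{tY^s}\le C\Delta(|t|+t^2e^{\kappa|t|})\le C\Delta e^{2\kappa|t|}.$$
Taking $|t|=\log(1/\Delta)/(2\kappa)$ gives $\mathbb P(|Y^s|\ge d/4)\le C\Delta^2$. Two or more big jumps also occur with probability at most $C\Delta^2$.

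Outside these two events, $Y_1$ can be within $3d/4$ of $I$ only if there is exactly one big jump and it lies in $J$. Hence
$$P(dy)\le L\Delta\,dy+\mu(dy)\quad\text{on }\{\operatorname{dist}(y,I)\le3d/4\},\tag{7}$$
for a measure $\mu$ of mass at most $C\Delta^2$. Also, $\mathbb E\min(1,Y_1^2)\le\mathbb P(Y^b\ne0)+\mathbb E(Y^s)^2\le C\Delta$.

*Step 2: the kernel away from zero.* The Fourier transform of $k_h-W_h$ is $F_1+F_2$, where
$$F_1=w(hu)(e^{-\Delta\psi_s}-1),\qquad F_2=w(hu)e^{-\Delta\psi_s}(e^{-\Delta\psi_b}-1).$$
For $|u|\le1/h$ we have $|e^{-\Delta\psi_s}|\le\Lambda$, so $|F_2|\le C\Lambda\Delta$. On the same range,
$$|e^{-\Delta\psi_s}-1|\le C\Lambda\Delta h^{-2},\qquad|\psi_s'|\le C/h,\qquad|\psi_s''|\le C.$$
Cauchy–Schwarz and $|e^{iux}-1|^2=2(1-\cos ux)$ give $|\psi_s'|^2\le C(1+|\operatorname{Re}\psi_s|)$. Therefore $\Delta|\psi_s'|^2\le C(1+\log\Lambda)\le C\Lambda$. Now
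$$F_1''=h^2w''(hu)(e^{-\Delta\psi_s}-1)+\Big[-2h\Delta w'(hu)\psi_s'+w(hu)\big(\Delta^2\psi_s'^2-\Delta\psi_s''\big)\Big]e^{-\Delta\psi_s},$$
so $|F_1''|\le C\Lambda^2\Delta$. Put $e_h(z)=(k_h-W_h)(z)1_{|z|>d/2}$. Plancherel's theorem gives
$$\int e_h^2\le C\int(|F_1''|^2+|F_2|^2)\le C\Lambda^4\Delta^2/h,\qquad\int k_h^2\le C\Lambda^2/h.\tag{8}$$

*Step 3: the variance.* The functions $W_h$ and $W_h'$ are bounded on $|z|\ge d/2$, uniformly in $h$. Thus, for $x\in I'$,
$$f_x(y)^2\le2k_h(x-y)^21_{|x-y|\le d/2}+2e_h(x-y)^2+C\min(1,y^2).$$
By (7) and (8),
$$\mathbb Ef_x(Y_1)^2\le C\Lambda^2\Delta/h+2(k_h^2*\mu+e_h^2*P)(x).$$
The last term has integral at most $C\Lambda^4\Delta^2/h$. Multiplying by $n/T^2$ proves (5) for $Z$. Replacing $w(u)$ by $-iuw(u)$ turns $Z$ into $hZ'$, and the same argument applies.

*Step 4: the supremum.* Let $A_i$ be the intervals $[ih,(i+1)h]$ that meet $I$. There are at most $CT$ of them, and they lie in $I'$. We have $\sup_{A_i}G^2\le2h^{-1}\int_{A_i}(G^2+h^2G'^2)$. By (5), there are $b_i\ge0$ with
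$$\mathbb E\sup_{A_i}G^2\le v_i^2:=\frac{C\Lambda^2}{Th}+b_i^2,\qquad\sum_ib_i^2\le\frac{C\Lambda^4}{nh^2}.$$
This bounds $\|v\|$. Put $U_i=\sup_{A_i}|G|/v_i$. Then $\mathbb EU_i^2\le1$, and Borell's inequality gives $\mathbb P(U_i>1+t)\le e^{-t^2/2}$. So $\mathbb E\max_iU_i\le C\sqrt\ell$. Finally,
$$\|G\|\le\frac{C\Lambda}{\sqrt{Th}}\max_iU_i+\Big(\sum_ib_i^2U_i^2\Big)^{1/2}.$$
Taking expectations proves (6). ∎

## 4. Gaussian and bootstrap approximation

We use three results of Chernozhukov, Chetverikov and Kato. Below, $D\ge2$, $A\subset\mathbb R$ is any Borel set, and $A^s$ is its closed $s$-neighbourhood.

**(G1)** [CCK16, Theorem 3.1, bounded case]. Let $V_1,\dots,V_n$ be i.i.d. centred vectors in $\mathbb R^D$ with $|V_{jk}|\le b$ and $n\mathbb EV_{1k}^2\le2$. Let $S=\max_k\sum_jV_{jk}$, and let $\tilde S$ be the maximum of a centred Gaussian vector with the covariance of $\sum_jV_j$. For $s\ge b\log D$,
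$$\mathbb P(S\in A)\le\mathbb P(\tilde S\in A^{Cs})+Cs^{-3}\log^2D\,\big(b+n^{-1/2}\log^{3/2}D\big).$$
(Apply their theorem to $\sqrt nV_j$. In its notation, $L_n\le2b\sqrt n$, $M_{n,X}=0$ and $M_{n,Y}\le C\log^{3/2}D$.)

**(G2)** [CCK16, Theorem 3.2]. Let $S,\tilde S$ be the maxima of two centred Gaussian vectors in $\mathbb R^D$ whose covariances differ entrywise by at most $b$. Then, for $s>0$,
$$\mathbb P(S\in A)\le\mathbb P(\tilde S\in A^s)+Cs^{-1}\sqrt{b\log D}.$$

**(G3)** [CCK14, Corollary 2.1]. Let $S<\infty$ be the supremum of the absolute value of a separable centred Gaussian process with unit variance. Then $\mathbb P(|S-t|\le s)\le4s(1+\mathbb ES)$ for all $t$ and all $s>0$.

Call a distribution function $\tilde F$ *close to* $F$ if
$$F(t-C\delta)-C\varepsilon\le\tilde F(t)\le F(t+C\delta)+C\varepsilon\quad\text{for all }t.$$

**Proposition 6.** Let $\hat t$ satisfy (2). Let $a$ be a deterministic continuous function on $I$ with $a\ge\max\{v,c(Th)^{-1/2}\}$. Let $F$ be the distribution function of $\|G/a\|$. Then:

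1. $\mathbb E\|G/a\|\le C\sqrt\ell$.
2. The law of $\|(\hat\rho_{\hat t}-\rho_{\hat t})/a\|$ is close to $F$.
3. With probability at least $1-C\varepsilon$, the conditional law of $\|Z^*_{\hat t}/a\|$ is close to $F$.
4. If $a=v$, then $\|\hat v_{\hat t}/v-1\|\le C\varepsilon/\ell$ with probability at least $1-C\varepsilon$.

*Proof.* Call a nonnegative error *negligible* if its expectation is at most $C\eta\sqrt\ell$. By Markov's inequality, it exceeds $\varepsilon/\ell\le\delta$ with probability at most $C\varepsilon^3$. Its conditional probability of doing so is therefore at most $\varepsilon$, outside an event of probability $C\varepsilon^2$. Both errors in Lemma 2, divided by $\inf a$, are negligible.

*Discretisation.* Cover $I$ by at most $CT^4$ closed intervals of length $T^{-4}$, each meeting $I$. In the $k$th interval, choose a point $x_k\in I$ minimising $a$. For $U\in\{Z,Z^\circ,G\}$ put
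$$\Omega(U)=T^{-2}\|U'\|_{L^2(I')}/\inf a.$$
The oscillation of $U$ on each interval is at most $\Omega(U)\inf a$. Hence
$$0\le\|U/a\|-\max_k|U(x_k)|/a(x_k)\le\Omega(U).$$
In all three cases $\mathbb EU'(x)^2\le\operatorname{Var}Z'(x)$. By (5), $\mathbb E\|U'\|^2_{L^2(I')}\le CT^2$. Thus $\mathbb E\Omega(U)^2\le C/T\le C\eta^2$, and $\Omega(U)$ is negligible. Part 1 follows from the usual bound for a finite Gaussian maximum.

*The statistic.* Let $V_j$ have coordinates $\pm f_{x_k}(Y_j)/(Ta(x_k))$, with both signs included. Then $|V_{jk}|\le C\eta$, $n\mathbb EV_{1k}^2\le1$, and $\log D\le C\ell$. We may take $s=\delta$ in (G1). Its error is at most $C\ell^{7/2}\eta/\delta^3=C\varepsilon$. Taking $A$ to be left and right half-lines proves part 2.

*The bootstrap.* Let $\Sigma$ be the covariance of $\sum_jV_j$, and let $\hat\Sigma=\sum_jV_jV_j^\top-n\bar V\bar V^\top$. The products $V_{jk}V_{jl}$ are bounded by $C\eta^2$, and their variances sum over $j$ to at most $C\eta^2$. Bernstein's inequality and a union bound give, with probability at least $1-1/T$,
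$$\max_{k,l}\Big|\sum_jV_{jk}V_{jl}-\Sigma_{kl}\Big|\le C\eta\ell,\qquad\max_k|n\bar V_k|\le C\ell.$$
Since $|\bar V_k|\le C\eta$, on this event
$$\max_{k,l}|\hat\Sigma_{kl}-\Sigma_{kl}|\le C\eta\ell.\tag{9}$$
For the multiplier bootstrap, $\sum\omega_jV_j$ is conditionally $N(0,\hat\Sigma)$. Then (G2) with $s=\delta$ has error $C\ell\sqrt\eta/\delta\le C\varepsilon$. For the empirical bootstrap, $\sum\omega_jV_j$ is conditionally a sum of $n$ i.i.d. centred vectors bounded by $C\eta$, with total covariance $\hat\Sigma$. Apply (G1) conditionally and then (G2). This proves part 3.

*Studentisation.* Let $a=v$ and $v^\circ(x)^2=\mathbb E^*Z^\circ(x)^2$. By (9), $|v^\circ/v-1|\le C\eta\ell\le C\varepsilon/\ell$ at the points $x_k$. On each interval, the oscillations of $v^\circ$ and $v$, divided by $\inf v$, are at most $(\mathbb E^*\Omega(Z^\circ)^2)^{1/2}$ and $(\mathbb E\Omega(Z)^2)^{1/2}$. Both are negligible. Finally, $\|\hat v_{\hat t}-v^\circ\|\le(\mathbb E^*\|Z^*_{\hat t}-Z^\circ\|^2)^{1/2}$. Part 4 follows. ∎

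**Proof of Theorem 1.** Take $\Lambda=\Lambda(h)$ and $e_0=\varepsilon+h^r\sqrt{Th\ell}$. The claimed bound is $Ce_0$. We may assume that $e_0$, and hence $h$, is small. By Lemma 4, Proposition 6 applies with $\hat t=h$ and $a=v$.

By (G3), $F$ is Lipschitz with constant $C\sqrt\ell$. So any law close to $F$ is within $C\varepsilon$ of it in Kolmogorov distance. Borell's inequality gives $1-F(C\sqrt\ell)\le1/T$. Together these bounds imply
$$\sup_t|F(t(1\pm C\varepsilon/\ell))-F(t)|\le C\varepsilon.$$
By part 4, we may therefore replace $v$ by $\hat v_h$ in parts 2 and 3. Lemmas 1 and 4 give $\|(\rho_h-\rho)/v\|\le Ch^r\sqrt{Th}$.

It follows that the law of $\|(\hat\rho_h-\rho)/\hat v_h\|$ is within $Ce_0$ of $F$. Also, with probability at least $1-C\varepsilon$,
$$F^{-1}(1-\tau-C\varepsilon)\le\hat c_h\le F^{-1}(1-\tau+C\varepsilon).$$
These two facts give the coverage bound. On the last event $\hat c_h\le C\sqrt\ell$, so (6) and part 4 give the width. ∎

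## 5. The data-driven bands

By concavity, $\log(e+sy)\ge s\log(e+y)$ for $s\in[0,1]$ and $y\ge0$. Consequently,
$$H_\beta(\lambda b)\le\lambda H_\beta(b)\quad(\lambda\ge1),\qquad\sup_{\Delta\le1}H_\beta(b)\to0\quad(b\to0).\tag{10}$$

**Proposition 7.** Fix $r_0>0$ and $K\ge1$. Assume (A1) and $\rho\le L$ on $J$. Let $b\in[b_{r_0},1/\ell]$, $\alpha\in[\ell^{-2},\tau]$ and $\hat t=K\hat h(b)$. Then
$$\mathbb P\big(\|\hat\rho_{\hat t}-\rho_{\hat t}\|\le\hat q_{\hat t}(\alpha)+s_b/\ell\big)\ge1-\alpha-CT^{-c}.\tag{11}$$
With probability at least $1-CT^{-c}$,
$$b\le\hat h(b)\le CH_\beta(b),\qquad\hat q_{\hat t}(\alpha)\le C\Big(\sqrt{\frac\ell{Tb}}+\frac{\sqrt{\log(e/\alpha)}}{b\sqrt n}\Big).\tag{12}$$

*Proof.* Define $m$ like $\hat m$, with $\varphi$ in place of $\hat\varphi$. Both lie in $[b^{1/8},1]$.

*Step 1: the bandwidth is almost deterministic.* Put $\vartheta=3\sqrt{\ell/n}$. Since $b\ge n^{-1/(2r_0+2)}$, we have $\vartheta/b\to0$ uniformly as $T\to\infty$. By (3) and $1/b\le T$, we have $|\hat m-m|\le\vartheta$ with probability at least $1-C/T$. On this event,
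$$h\le\hat t\le h(1+C\vartheta/m),\qquad\text{where }h=Kb(m+\vartheta)^{-8}.\tag{13}$$
Off this event replace $\hat t$ by $h$. This changes probabilities by at most $C/T$.

*Step 2: its size.* We have
$$bm^{-8}=\max_{0\le k\le1/b}\min\{1/k,\ b|\varphi(k)|^{-8}\}.$$
We show that this is at most $AH$, where $H=H_\beta(b)$ and $A$ is a large constant. Only $1\le k<1/(AH)$ needs checking. By (1), it suffices that
$$16M\Delta(AH)^{-\beta}\le\log(AH/b).\tag{14}$$
This is clear for $\beta=0$. Otherwise put $y=\Delta b^{-\beta}$. Then
$$\Delta H^{-\beta}\le\log(e+y),\qquad (H/b)^\beta=\max\{1,y/\log(e+y)\}\ge c\sqrt{e+y}.$$
Thus $\Delta H^{-\beta}\le C+4\log(H/b)$, which gives (14). This proves the first part of (12). By (10), it also gives $h\le d/4$.

*Step 3: a bound for $\Lambda(h)$.* Every integer $0\le k<m^8/b$ has $(kb)^{1/8}<m$, and hence $|\varphi(k)|\ge m$. Since $\vartheta/b\to0$, we have $1/h\le m^8/b+1$. So every $u\in[0,1/h]$ is within $2$ of such an integer.

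The inequality $1-\cos(x+y)\le2(1-\cos x)+2(1-\cos y)$, with its analogue for squares, gives $|\varphi(k+s)|\ge|\varphi(k)|^2|\varphi(s)|^2$. We may therefore take $\Lambda=Cm^{-2}$. Then (13) implies (2), and
$$h\ge b/2,\qquad\Lambda^4/h\le C/b,\qquad\varepsilon\le C\big(\ell^{10}/(Tb)\big)^{1/8}\le T^{-c}.\tag{15}$$

*Step 4: the quantile.* By (6) and (15), Proposition 6 applies with the constant function $a=Cs_b$. Put $z_\pm=F^{-1}(1-\alpha\pm C\varepsilon)$. Part 3 gives, with probability at least $1-C\varepsilon$,
$$z_--C\delta\le\hat q_{\hat t}(\alpha)/a\le z_++C\delta.$$
Part 2 gives $\|\hat\rho_{\hat t}-\rho_{\hat t}\|\le a(z_-+C\delta)$ with probability at least $1-\alpha-2C\varepsilon$. Since $2C\delta a\le s_b/\ell$, (11) follows.

Finally, $C\varepsilon\le\alpha/2$, so Borell's inequality gives $az_+\le\mathbb E\|G\|+a\sqrt{2\log(2/\alpha)}$. Together with (6) and (15), this proves (12). ∎

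**Proof of Theorem 2.** Apply Proposition 7 with $r_0=r$, $K=1$, $b=b_r$ and $\alpha=\tau$. Both $\sqrt{\ell/(Tb)}$ and $1/(b\sqrt n)$ are at most $b^r\le\hat h^r$. On the events (11) and (12), Lemma 1 and (10) give
$$\|\hat\rho_{\hat h}-\rho\|\le\hat q_{\hat h}(\tau)+(2/\ell+B+C\hat h)\hat h^r\le\hat R.$$
On the event (12), $\hat R\le CH_\beta(b_r)^r$. ∎

**Proof of Theorem 4.** There are at most $2\ell$ values of $b$. Apply Proposition 7 to $t=\hat h(b)$ and to $Kt$ for each of them. With probability at least $1-\tau-CT^{-c}$, all the events (11) hold and every $t$ is at most $t_0$. By (S), for every $b$,
$$\|\hat\rho_t-\rho\|\le\|\hat\rho_t-\rho_t\|+\|\rho_{Kt}-\rho_t\|\le\hat R(b).$$
This proves coverage.

For the width, put
$$\tilde b=\max\{(\ell/T)^{1/(2r+1)},\ ((\log\ell)/n)^{1/(2r+2)}\},$$
and take a grid value $b\in[\tilde b,2\tilde b]$. By (10)–(12) and Lemma 1, with probability at least $1-2\alpha-CT^{-c}$,
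$$\hat R(\hat b)\le\hat R(b)\le CH_\beta(\tilde b)^r\le C(\log\ell)^{r/(2r+2)}R_{r,\beta}.$$

There is no loss unless $\tilde b>b_r$. In that case $\tilde b^{2r+2}=(\log\ell)/n$ and $\tilde b^{2r+1}\ge\ell/T$, so $\tilde b\le\Delta(\log\ell)/\ell$. This is impossible if $\Delta\le T^{-1/(2r+1)}$.

If $\beta\ge1$, the same inequality gives $y:=\Delta\tilde b^{-\beta}\ge\ell/\log\ell$ and $\Delta b_r^{-\beta}\le y\log\ell\le y^2$. Hence
$$H_\beta(\tilde b)^\beta=\frac{\Delta}{\log(e+y)}\le\frac{2\Delta}{\log(e+y^2)}\le2H_\beta(b_r)^\beta,$$
and the loss is only a constant. ∎

## 6. Proof of Theorem 3

We use high-frequency perturbations, as is standard in deconvolution [Fa]. The additional device is a pair of narrow bumps outside $J$ whose convolution hides the perturbation. Small constants $\kappa_0,\kappa_1,\kappa_2$ are chosen in that order.

**The scale.** Put $b=b_r$ and $h=\max\{b,\kappa_1H_\beta(b)\}$. By (10), $h\to0$ uniformly as $T\to\infty$. Let $\Gamma=\exp(-\kappa_0\Delta h^{-\beta}/4)$ if $\beta>0$, and $\Gamma=1$ if $\beta=0$. For small $\kappa_1$,
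$$\Gamma^2(h/b)^{2r+2}\le1.\tag{16}$$
This is trivial if $h=b$. Otherwise put $y=\Delta b^{-\beta}$. Then $\Delta h^{-\beta}=\kappa_1^{-\beta}\log(e+y)$ and $h/b\le y^{1/\beta}$, which gives (16).

**The hypotheses.** Let $g$ be a real even Schwartz function with $g(0)=1$ and Fourier transform $\mathcal Fg$ supported in $1\le|u|\le2$. In particular, $\int g=0$. Choose $x_1,\dots,x_D\in I$, with $D\ge c/h$, such that $|g((x_i-x_j)/h)|\le1/2$ for $i\ne j$. Put
$$g_i(x)=\kappa_2h^rg((x-x_i)/h).$$

We identify measures with their densities. Let $p_t(x)=t/(\pi(t^2+x^2))$ and $Q_i=p_h(\cdot-x_i)$. Then
$$|g_i|\le C\kappa_2h^{r+1}Q_i,\qquad hQ_i\le Cp_1.\tag{17}$$
Choose $z$ so that $z$ and $x_1-z$ are both at distance at least $1$ from $J$. Put $Q'=p_{h/2}(\cdot-z)$ and $Q''=p_{h/2}(\cdot-x_1+z)$. Then $Q'*Q''=Q_1$.

Under hypothesis $0$, $X$ is the sum of two independent processes:

- a symmetric stable process with exponent $-\kappa_0|u|^\beta$, omitted if $\beta=0$;
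- a compound Poisson process with Lévy measure $\kappa_0(p_1+Q'+Q'')$.

Under hypothesis $i\ge1$, add $g_i$ to this finite Lévy measure. By (17), it stays nonnegative for small $\kappa_2$, and its mass is unchanged.

Every derivative of $Q'$ and $Q''$ is bounded near $J$, uniformly in $h$. The $r$-Hölder norm of $g_i$ is at most $C\kappa_2$. Hence all hypotheses lie in $\Theta(r,\beta)$ for small $\kappa_0$ and $\kappa_2$, chosen independently of $h$. Their Lévy densities are pairwise at least $\kappa_2h^r/2$ apart on $I$.

**Comparing the increment laws.** Let $P_i$ be the increment law under hypothesis $i$. Let $S$ be the law of the stable part at time $\Delta/2$, with $S=\delta_0$ if $\beta=0$. Then $P_0=\Pi*S*S$, where $\Pi$ is compound Poisson. Since $\int g_i=0$,
$$P_i-P_0=\Pi*S*S*\sum_{k\ge1}\frac{\Delta^kg_i^{*k}}{k!}.\tag{18}$$
We claim that
$$|S*g_i|\le C\kappa_2h^{r+1}\Gamma Q_i,\qquad S\le C\,S*S.\tag{19}$$
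Both bounds are clear for $\beta=0$.

For $\beta>0$, put $A=\kappa_0\Delta h^{-\beta}/2$. The function $\mathcal Fg(u)e^{-A|u|^\beta}$ and its second derivative are bounded by $C(1+A)^2e^{-A}\le C\Gamma$. Its inverse Fourier transform is thus bounded by $C\Gamma/(1+x^2)$. Rescaling gives the first bound in (19). Symmetric stable densities are unimodal, so
$$(S*S)(x)=2^{-1/\beta}S(2^{-1/\beta}x)\ge2^{-1/\beta}S(x).$$
This is the second bound.

In (18), convolve one factor $S$ with one factor $g_i$, and bound the other factor $S$ by $C\,S*S$. By (17) and (19),
$$\|P_i-P_0\|_{P_0}\le C\Gamma\sum_{k\ge1}\frac{(C\kappa_2\Delta h^{r+1})^k}{k!}\,\|P_0*Q_i^{*k}\|_{P_0}.$$

We apply Lemma 3 in two ways. By (17), it applies to each $Q_i$ with $s=1$ and $\lambda=c\Delta h$. The $k$th term of the sum is then at most $(C\kappa_2\sqrt{\Delta h^{2r+1}})^k$. It also applies to $Q_1=Q'*Q''$ with $s=2$ and $\lambda=\kappa_0\Delta$. The $k$th term is then at most $(C\kappa_2h^{r+1})^k$.

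The Kullback–Leibler divergence $\mathrm{KL}_i$ of $P_i^{\otimes n}$ from $P_0^{\otimes n}$ is at most $n\|P_i-P_0\|_{P_0}^2$. Summing the geometric series gives
$$\mathrm{KL}_i\le C\kappa_2^2\Gamma^2Th^{2r+1}\quad(1\le i\le D),\qquad \mathrm{KL}_1\le C\kappa_2^2\Gamma^2nh^{2r+2}.\tag{20}$$

**Testing.** There are two cases.

If $b=n^{-1/(2r+2)}$, then (16) and (20) give $\mathrm{KL}_1\le C\kappa_2^2$. By Pinsker's inequality, every test between hypotheses $0$ and $1$ has maximal error probability at least $1/2-C\kappa_2$.

If $b=(\ell/T)^{1/(2r+1)}$, then $Th^{2r+1}=(h/b)^{2r+1}\ell$. Also,
$$\ell\le C\log(1/b)=C\big(\log(1/h)+\log(h/b)\big)\le C(h/b)\log(1/h).$$
So (16) and (20) give $\mathrm{KL}_i\le C\kappa_2^2\log D$. By Fano's inequality, every test among hypotheses $1,\dots,D$ has maximal error probability at least $1-C\kappa_2^2-\log2/\log D$.

In either case the error probability is at least $\pi_0$ for small $\kappa_2$ and large $T$. An estimator within $\kappa_2h^r/4$ of the truth identifies the hypothesis, and $h^r\ge\kappa_1^rR_{r,\beta}$. This proves the bound for estimators. Applying it to the midpoint of a band proves the statement about bands. ∎
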